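\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\one}{\mathsf{1}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\alt}{\mathsf{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title{Colored Schreier graphs and growth of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using six copies of a colored Schreier graph, we give short self-contained proofs of two theorems of Nekrashevych: the Grigorchuk group is contained in a simple torsion group of intermediate growth, and simple torsion groups have a continuum of growth types.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives new proofs of the two main results of V.~Nekrashevych's paper~\cite{nek:subst}. Both are obtained from one explicit family of permutation groups $H_\omega$. Apart from textbook facts, such as simplicity of the alternating group $\alt_6$, nothing is assumed.

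The first result is that the first Grigorchuk group~\cite{gri:80} embeds into a finitely generated simple torsion group of intermediate growth (Theorem~\ref{th:embedding}). In~\cite{nek:subst} one of its generators is split into three pieces. Virtual simplicity of the new group is proved using a direct limit of products of symmetric groups and a cocycle on a covering graph. The branch structure of the Grigorchuk group then places a copy of it in the simple subgroup. Torsion and subexponential growth come from~\cite{nek:burnside}. A shorter proof of the growth estimate, with a bound of the form $\exp(N^\alpha)$, $\alpha<1$, was found by L.~Bartholdi, V.~Nekrashevych, and T.~Zheng~\cite{bnz}.

We use a different group. Take six copies of a Schreier graph of the Grigorchuk group, and color its vertices in three colors. The generators either move an even number of the copies or permute the six copies over the vertices of one color. The resulting group contains the Grigorchuk group diagonally, and a few commutator identities show that it is simple. No subgroup of finite index has to be found. Torsion and subexponential growth both follow from one inequality, Proposition~\ref{pr:traverses}.

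The second result is that there is a continuum of growth types of finitely generated simple torsion groups (Theorem~\ref{th:continuum}). In~\cite{nek:subst} this needs another family of groups and another proof of simplicity. Here it is enough to vary the sequence $\omega$ in R.~Grigorchuk's construction~\cite{gri:85}, and then to follow his idea of alternating slow and fast growth. The groups that we obtain all have intermediate growth, and their growth functions are pairwise incomparable.

Several ideas are borrowed. Our coloring is a version of the explosion of the point $\zero\zero\zero\ldots$ in~\cite{nek:subst}. Traverses, the inequality for them, and the counting of elements by small and large pieces of the graph come from~\cite[Sections~2 and~3]{bnz}, which develops~\cite{nek:burnside}. We prove the versions that we need directly, without graphs of germs, linear repetitivity, or generating functions, and we do not try to optimize the exponent. Intersecting sets by means of commutators is a device from the theory of topological full groups~\cite{matui:I,nek:fullgr}, and the double commutator argument goes back to G.~Higman~\cite{higman}. The lower bound in Section~\ref{s:continuum} is a finite version of the lamplighter subgroups of H.~Matui~\cite{matui:II}.

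Other embeddings of the Grigorchuk group into finitely generated simple amenable groups are constructed in~\cite{mattebon,kionkeschesler}. Y.~Zhang~\cite{zhang} showed that exploding its action in more complicated ways can produce simple torsion groups of exponential growth.

\section{Groups defined by colored rays}

\subsection{The ray}

Throughout, $\omega=\omega_1\omega_2\ldots$ is a sequence over $\{b,c,d\}$ in which each letter occurs infinitely often. Groups act on the left, and $[f,h]=fhf^{-1}h^{-1}$.

Let $\X$ be the set of sequences in $\{\zero,\one\}^\infty$ with finitely many zeros. Define a graph $\G_\omega$ on $\X$ as follows. For all $z\in\X$ and $j\ge1$,
\begin{itemize}
\item join $\zero z$ to $\one z$ by an edge of \emph{level} $0$ labeled by $\{a\}$;
\item join $\one^{j-1}\zero\zero z$ to $\one^{j-1}\zero\one z$ by an edge of \emph{level} $j$ labeled by $\{b,c,d\}\setminus\{\omega_j\}$.
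\end{itemize}
Each vertex lies on one edge of level $0$ and, except for $\one^\infty$, on one edge of positive level. A letter $s\in\{a,b,c,d\}$ acts on $\X$ by exchanging the ends of every edge whose label contains $s$ and fixing the other vertices. These four involutions generate the \emph{Grigorchuk group} $G_\omega$ of~\cite{gri:85}. They preserve the length of the longest common prefix of two sequences.

The \emph{color} of a vertex $x$ is $\omega_i$, where $i$ is the position of the first symbol $\one$ in $x$. A \emph{segment} is a finite connected induced subgraph of $\G_\omega$. Isomorphisms of segments are required to preserve labels and colors.

For $n\ge1$ and $z\in\X$, call $T_nz=\{\zero,\one\}^nz$ an \emph{$n$-tile}. The edges inside it have levels less than $n$. It is a path with endpoints $\one^nz$ and $\one^{n-1}\zero z$. This follows by induction, since $T_{n+1}z$ consists of $T_n\one z$, $T_n\zero z$, and the edge joining $\one^{n-1}\zero\one z$ to $\one^{n-1}\zero\zero z$. Thus $\G_\omega=\bigcup_nT_n\one^\infty$ is a ray starting at $\one^\infty$ (cf.~\cite{bg}), and for every $n$ it is partitioned into $n$-tiles. In particular, $G_\omega$ is transitive on $\X$.

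The map $vz\mapsto vz'$ from $T_nz$ to $T_nz'$ preserves labels, and it preserves colors except possibly at $\zero^nz$. It is an isomorphism if both $z$ and $z'$ begin with $\one$.

The \emph{neighborhood} of an $n$-tile is its union with the adjacent $n$-tiles. Two $n$-tiles have the same \emph{type} if an isomorphism of their neighborhoods maps one onto the other. The type is determined by the directions of at most three tiles, the colors of their vertices $\zero^nz$, and the labels of at most two connecting edges. So the number of types of $n$-tiles is bounded by a constant $K$ independent of $n$ and $\omega$.

\subsection{Six sheets}

Our groups act on $\X\times\{1,\ldots,6\}$. We say that a point $(x,i)$ lies \emph{over} $x$ and on the \emph{sheet} $i$. For $g\in G_\omega$, $D\subset\{1,\ldots,6\}$, $\sigma\in\alt_6$, and $U\subset\X$, put
\[
g^D(x,i)=\begin{cases}(g(x),i)&\text{if $i\in D$,}\\(x,i)&\text{otherwise,}\end{cases}
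\qquad
\sigma_U(x,i)=\begin{cases}(x,\sigma(i))&\text{if $x\in U$,}\\(x,i)&\text{otherwise.}\end{cases}
\]

\begin{defi}
The group $H_\omega$ is generated by the finite symmetric set $S$ consisting of the elements $s^D$, where $s\in\{a,b,c,d\}$ and $|D|$ is even, and the elements $\sigma_U$, where $\sigma\in\alt_6$ and $U$ is one of the three color classes.
\end{defi}

Write $\bar g=g^{\{1,\ldots,6\}}$. The map $g\mapsto\bar g$ embeds $G_\omega$ into $H_\omega$.

Let $\gamma_\omega(N)$ be the number of elements of $H_\omega$ of length at most $N$ with respect to $S$. As usual, $\gamma\preceq\gamma'$ means that $\gamma(N)\le\gamma'(CN)$ for some $C$ and all $N$, and two functions have the same \emph{growth type} if each is $\preceq$ the other. The growth is \emph{intermediate} if it is faster than every polynomial and $N^{-1}\log\gamma(N)\to0$.

\subsection{Traverses}

Fix a word $w=h_N\cdots h_1$ over $S$. A \emph{walk} is a sequence of points $p_t,p_{t+1},\ldots,p_{t'}$, where $0\le t\le t'\le N$ and $p_i=h_i(p_{i-1})$. The times are part of the data. A \emph{trajectory} is a walk with $t=0$ and $t'=N$. Since generators are permutations, every walk is part of a unique trajectory. Each step of a walk is determined by the generator, the sheet, the color of the current vertex, and the labels of the edges at that vertex.

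Let $I$ be a directed segment with at least two vertices. A \emph{traverse} of $I$ is a walk that starts over the first vertex of $I$, ends over the last one, and lies over interior vertices of $I$ in between. Let $F(I)$ be the number of traverses. A traverse is determined by its initial time and sheet, so $F(I)\le6N$.

Suppose that $I\subset J$ and the directions agree. Every traverse of $J$ contains a traverse of $I$. It is recovered from the latter by extending it in both directions of time up to the endpoints of $J$. Hence $F(J)\le F(I)$.

Let $F_n(w)$ be the maximum of $F(T)$ over all $n$-tiles $T$ and both directions. Then $6N\ge F_1(w)\ge F_2(w)\ge\cdots$.

\begin{proposition}
\label{pr:traverses}
If all three letters occur among $\omega_{n+2},\ldots,\omega_{k-1}$, then $F_k(w)\le\frac23F_n(w)$.
\end{proposition}

\begin{proof}
Take a directed tile $T=T_kz$. For $n+2\le j\le k-1$ it contains the two $n$-tiles
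\[T_n\one^{j-n-1}\zero\,\epsilon\,\one^{k-1-j}z,\qquad\epsilon\in\{\zero,\one\}.\]
Their endpoints beginning with $\one^n$ are joined by an edge of level $j$, so together they form a segment $P_j$. Direct it as $T$ is directed. Since $j-n-1\ge1$, both halves of $P_j$ are isomorphic to $I=T_n\one^\infty$. We get a map folding $P_j$ onto $I$. It sends both ends of the middle edge to the vertex $\one^\infty$, which is fixed by $b,c,d$. Therefore the folding, applied on every sheet, commutes with the generators over the interior vertices of $P_j$.

Let $y$ be the endpoint of $I$ other than $\one^\infty$. An \emph{excursion} is a walk that starts and ends over $y$, lies over $I\setminus\{y\}$ in between, and visits $\one^\infty$. It begins with a traverse of $I$, which determines it. So there are at most $F_n(w)$ excursions. Every traverse of $P_j$ folds to an excursion, and different traverses of $P_j$ fold to different excursions, because the initial time and sheet are preserved.

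Given an excursion, write down the letter $s\in\{b,c,d\}$ whenever a generator $s^D$ is applied to a point $(\one^\infty,i)$ with $i\in D$. Let $\tau$ be the product of these letters in the Klein four-group $\{1,b,c,d\}$. Suppose that the excursion is the image of a traverse of $P_j$. This traverse crosses the middle edge exactly when a letter other than $\omega_j$ is written down, and it crosses an odd number of times. Hence $\tau\notin\{1,\omega_j\}$.

Choose three indices $j$ with distinct letters $\omega_j$. Every $\tau$ belongs to one of the three subgroups $\{1,\omega_j\}$, so every excursion comes from at most two of the three segments $P_j$. Consequently,
\[3F(T)\le\sum_jF(P_j)\le2F_n(w).\qedhere\]
\end{proof}

\subsection{Torsion and growth}

\begin{proposition}
\label{pr:torsion}
The group $H_\omega$ is a torsion group.
\end{proposition}

\begin{proof}
Let $g$ be represented by a word $w$ of length $N\ge1$. Applying Proposition~\ref{pr:traverses} repeatedly, we find $n$ such that $F_n(u)\le|u|/(2N)$ for all words $u$. Suppose that some power $w^r$ has a traverse of an $n$-tile. Shifting it in time by $0,N,\ldots,rN$, we get $r+1$ traverses of this tile for $w^{2r}$. This contradicts $F_n(w^{2r})\le r$.

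So no trajectory of a power of $w$ leaves the neighborhood of the $n$-tile over which it starts. Thus all orbits of $\langle g\rangle$ have at most $18\cdot2^n$ points, and $g$ has finite order.
\end{proof}

\begin{proposition}
\label{pr:upper}
For every $j\ge1$ there is a constant $C_j$, independent of $\omega$ and $m$, with the following property. If $m\ge j$ and any three consecutive letters of $\omega_j\ldots\omega_m$ are distinct, then
\[\gamma_\omega(2^m)\le\exp\bigl(C_j2^{0.96m}\bigr).\]
\end{proposition}

\begin{proof}
Put $N=2^m$ and $n=\lceil20m/21\rceil$. Let $g$ be represented by a word $w$ of length at most $N$. By Proposition~\ref{pr:traverses}, $F_{i+5}(w)\le\frac23F_i(w)$ for $j\le i\le m-5$. Since $(2/3)^2<1/2$ and $n\le m$, we get
\begin{equation}
\label{eq:decay}
F_n(w)\le12N\cdot2^{(j-n)/10}.
\end{equation}
(For $n<j$ this is trivial.)

Independently of $w$, choose one $n$-tile of each type, and let $Y_n$ be the set of points over the chosen tiles. For every $n$-tile fix an isomorphism $\theta$ of neighborhoods mapping it onto the chosen tile of its type. Do the same for $m$-tiles, obtaining a set $Y_m$. We let $\theta$ act on each sheet.

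If a trajectory starting at $p$ does not reach the far end of an adjacent tile before its final moment, then $\theta$ maps it to a trajectory, and so
\begin{equation}
\label{eq:copy}
g(p)=\theta^{-1}\bigl(g(\theta(p))\bigr).
\end{equation}
(The first tile of the ray is the only one of its type, and for it $\theta$ is the identity.) For $m$-tiles this applies to every $p$, since $|w|\le2^m$. Hence $g$ is determined by its restriction to $Y_m$.

Let $R$ be the set of points of $Y_m$ whose trajectory does reach the far end of an $n$-tile adjacent to the initial one. By~\eqref{eq:copy} for $n$-tiles, $g$ is determined on $Y_m\setminus R$ by its restriction to $Y_n$. Thus $g$ is determined by two lists of pairs $(p,g(p))$, one for $p\in Y_n$ and one for $p\in R$.

The first list has at most $6K2^n$ entries. The set $Y_m$ lies over at most $K2^{m-n}$ of the $n$-tiles. Over each of them there are at most $2F_n(w)$ points of $R$, since the trajectory of such a point contains a traverse of an adjacent tile, directed away from the initial one. By~\eqref{eq:decay},
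\[|R|\le24K\cdot2^{j/10}\cdot2^{2m-11n/10}.\]
By the choice of $n$, both lists have length $O(2^{20m/21})$, with a constant depending only on $j$. In each list there are at most $6KN\cdot6(2N+1)$ possibilities for an entry, since $g$ moves points along the ray by at most $N$. Therefore $\log\gamma_\omega(2^m)=O(m2^{20m/21})$, and it remains to note that $20/21<0.96$.
\end{proof}

\section{A simple group containing the Grigorchuk group}

The first Grigorchuk group acts on $\{\zero,\one\}^\infty$. Its generator $a$ changes the first symbol, and the other generators are given by
\begin{alignat*}{3}
b(\zero z)&=\zero a(z),&\qquad c(\zero z)&=\zero a(z),&\qquad d(\zero z)&=\zero z,\\
b(\one z)&=\one c(z),& c(\one z)&=\one d(z),& d(\one z)&=\one b(z).
\end{alignat*}
Thus $s\in\{b,c,d\}$ changes the symbol following a prefix $\one^{j-1}\zero$, unless $s$ is the $j$th letter of
\[\omega^*=dcb\,dcb\,dcb\ldots.\]
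Since $\X$ is dense, this group is $G_{\omega^*}$. We will show that $H_\omega$ is simple for every $\omega$.

Let $\B$ be the Boolean algebra of subsets of $\X$ generated by the $G_\omega$-translates of the color classes. For $U\in\B$ put $\alt_U=\{\sigma_U:\sigma\in\alt_6\}$.

\begin{proposition}
\label{pr:algebra}
\begin{enumerate}
\item The algebra $\B$ separates the points of $\X$.
\item Every non-empty $U\in\B$ is infinite, and finitely many of its $G_\omega$-translates cover $\X$.
\item We have $\alt_U\le H_\omega$ for every $U\in\B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $x$ and $y$ first differ at position $i$. Choose $k>i$ with $\omega_k\ne\omega_i$, and $g\in G_\omega$ with $g(x)=\zero^{k-1}\one^\infty$. Then $g(y)$ begins with $\zero^{i-1}\one$, so $g(x)$ and $g(y)$ have different colors.

(2) The color is locally constant in the product topology on $\X$, so all members of $\B$ are clopen in it. Hence $U$ contains $v\X$ for some finite word $v$. By transitivity, the translates of $v\X$ are all the sets $v'\X$ with $|v'|=|v|$.

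(3) The family of sets $U$ with $\alt_U\le H_\omega$ contains the color classes, and hence their disjoint union $\X$. We have
\begin{equation}
\label{eq:identities}
\bar g\sigma_U\bar g^{-1}=\sigma_{g(U)},\qquad
\sigma_\X\sigma_U^{-1}=\sigma_{\X\setminus U},\qquad
[\sigma_U,\rho_V]=[\sigma,\rho]_{U\cap V}.
\end{equation}
Since $\alt_6$ is perfect, the family is closed under translations, complements, and intersections.
\end{proof}

\begin{proposition}
\label{pr:simple}
The group $H_\omega$ is simple.
\end{proposition}

\begin{proof}
The sets $U\times\{i\}$, $U\in\B$, form a basis of a topology in which the generators are homeomorphisms. By Proposition~\ref{pr:algebra}, this topology is Hausdorff and its non-empty open sets are infinite.

Let $L$ be a normal subgroup containing an element $h\ne1$. The set of points moved by $h$ is open, hence infinite. So we can choose, one after another, points $p_1,\ldots,p_4$ over distinct vertices $x_1,\ldots,x_4$ such that $P=\{p_1,\ldots,p_4\}$ is disjoint from $h(P)$. Take disjoint sets $U_i\in\B$ containing $x_i$. An element of $\alt_{U_i}$ moves $p_i$ to $(x_i,i)$, and then an element $g^{\{i,6\}}$, $g\in G_\omega$, moves it to $(x_1,i)$. We do the first step for all $i$ and then the second, so that each step fixes the other three points. After conjugating $h$, we may therefore assume that $P=\{x_1\}\times\{1,2,3,4\}$.

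By continuity, $P$ has a neighborhood $W=U\times\{1,2,3,4\}$, $U\in\B$, disjoint from $h(W)$. The elements $f=(1\,2\,3)_U$ and $f'=(1\,2\,4)_U$ are supported on $W$, so they commute with $hf^{-1}h^{-1}$. Hence
\[1\ne[f,f']=[[f,h],f']\in L.\]
Since $\alt_U\cong\alt_6$ is simple, $\alt_U\le L$. By~\eqref{eq:identities}, $\alt_{g(U)\cap V}\le L$ for all $g\in G_\omega$ and $V\in\B$. By Proposition~\ref{pr:algebra}(2), every member of $\B$ is a finite disjoint union of such sets $g(U)\cap V$. So $L$ contains $\alt_V$ for all $V\in\B$.

Finally, let $i,j,k$ be distinct, and let $\sigma\in\alt_6$ fix $k$ and map $i$ to $j$. For $s\in\{a,b,c,d\}$ we get
\[s^{\{i,j\}}=s^{\{i,k\}}s^{\{j,k\}}=[s^{\{i,k\}},\sigma_\X]\in L.\]
Thus $L$ contains all the generators.
\end{proof}

\begin{proposition}
\label{pr:superpolynomial}
We have $\gamma_\omega(3r^2)\ge2^r$ for all $r\ge1$.
\end{proposition}

\begin{proof}
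Let $V_i$ be the span over $\Z/2\Z$ of the indicator functions of the translates of the color classes by elements of $G_\omega$ of length at most $i$. If $V_i=V_{i-1}$, then this finite set is $G_\omega$-invariant. Then $\B$ is finite, contrary to Proposition~\ref{pr:algebra}(1). So there are sets $U_1,\ldots,U_r$ with linearly independent indicator functions, each a translate of a color class by an element of length at most $r$. For an involution $\sigma\in\alt_6$, the commuting involutions $\sigma_{U_i}$ have $2^r$ distinct products, each of length at most $r(2r+1)$.
\end{proof}

\begin{theorem}
\label{th:embedding}
The first Grigorchuk group embeds into a finitely generated simple torsion group of intermediate growth, namely $H_{\omega^*}$. The growth function of this group is at most $\exp(CN^{0.96})$ for some constant $C$.
\end{theorem}

\begin{proof}
The embedding is $g\mapsto\bar g$. The remaining statements follow from Propositions~\ref{pr:simple}, \ref{pr:torsion}, \ref{pr:superpolynomial}, and Proposition~\ref{pr:upper} with $j=1$.
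\end{proof}

\section{A continuum of growth types}
\label{s:continuum}

By Proposition~\ref{pr:upper}, a long stretch of $\omega^*$ inside $\omega$ makes the growth slow at the corresponding scale. A long constant stretch has the opposite effect.

\begin{proposition}
\label{pr:lower}
Suppose that $n\ge j+3$, $\omega_j=\cdots=\omega_n=d$, and $\omega_{n+1}\ne d$. Then $\gamma_\omega(2^n)\ge2^r$ for $r=2^{n-j-3}$.
\end{proposition}

\begin{proof}
The tile $T=T_n\one^\infty$ is a chain of $j$-tiles joined by edges labeled $\{b,c\}$. These edges do not change the first $j$ symbols, so consecutive $j$-tiles have opposite directions. Hence translation by $2^{j+1}$ along $T$, where defined, preserves the labels of edges and the first $j$ symbols of vertices.

The vertex $x_0=\zero^n\one^\infty$ belongs to neither of the two $(n-2)$-tiles at the ends of $T$, so it is at distance at least $2^{n-2}$ from both ends. Therefore $T$ contains the vertices $x_i$, $|i|\le r$, obtained by translating $x_0$ by $i2^{j+1}$. For $i\ne0$ the first symbol $\one$ of $x_i$ is at one of the positions $j+1,\ldots,n$, so $x_i$ has color $d$. The color of $x_0$ is $\omega_{n+1}\ne d$.

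Choosing one letter from each label along the path from $x_0$ to $x_1$, we get $g\in G_\omega$ of length at most $2^{j+1}$ such that $g(x_i)=x_{i+1}$ for $-r\le i<r$. Let $f=(1\,2\,3)_U$, where $U$ is the color class of $x_0$. For $\epsilon_1,\ldots,\epsilon_r\in\{0,1\}$ the element
\[f^{\epsilon_r}\bar g\cdots f^{\epsilon_2}\bar g\,f^{\epsilon_1}\bar g\]
maps $(x_{-i},1)$ to $(x_{r-i},1+\epsilon_i)$ for every $i=1,\ldots,r$. So these $2^r$ elements are distinct. Their length is at most $r(2^{j+1}+1)\le2^n$.
\end{proof}

\begin{theorem}
\label{th:continuum}
There is a continuum of finitely generated simple torsion groups of intermediate growth whose growth functions are pairwise incomparable. In particular, these groups have pairwise different growth types.
\end{theorem}

\begin{proof}
Put $j_1=1$. Given $j_k$, choose $n_k\ge j_k+3$ with $\omega^*_{n_k+1}\ne d$ and so large that
\[M_k:=2^{2^{n_k-j_k-3}}>\exp\bigl(C_{j_k}2^{0.96(n_k+k)}\bigr),\]
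where $C_{j_k}$ is the constant of Proposition~\ref{pr:upper}. Then put $j_{k+1}=n_k+k+4$.

For a set $E$ of positive integers, let $\omega^E$ be obtained from $\omega^*$ by writing $d$ at the positions $j_k,\ldots,n_k$ for all $k\in E$. The positions strictly between $n_k$ and $j_{k+1}$ are never changed, so each letter still occurs infinitely often. By Propositions~\ref{pr:simple}, \ref{pr:torsion}, and~\ref{pr:superpolynomial}, $H_{\omega^E}$ is a simple torsion group of superpolynomial growth. Denote its growth function by $\gamma_E$. Propositions~\ref{pr:lower} and~\ref{pr:upper} give
\[
\gamma_E(2^{n_k})\ge M_k\quad\text{if $k\in E$,}\qquad
\gamma_E(2^k\cdot2^{n_k})<M_k\quad\text{if $k\notin E$.}
\]
It follows that $\gamma_E\not\preceq\gamma_{E'}$ whenever $E\setminus E'$ is infinite.

If $k\notin E$, then $N^{-1}\log\gamma_E(N)<2^{-k}$ for $N=2^{n_k+k}$. The function $\log\gamma_E$ is subadditive, so $\lim N^{-1}\log\gamma_E(N)$ exists. Hence this limit is zero whenever $E$ has infinite complement.

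Now number the vertices of the infinite binary tree by the positive integers, and let $E$ run through the vertex sets of the infinite paths starting at the root. This is a continuum of infinite sets with infinite complements and finite pairwise intersections. The corresponding groups $H_{\omega^E}$ have all the required properties.
\end{proof}

\end{document}
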